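\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sg}{\mathfrak{S}}
\title{Symmetric-determinant apolarity\\ by antisymmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie proved that in odd characteristic $p$ the apolar ideal of the generic
symmetric determinant is generated by Shafiei's quadrics and by certain
minors of size $p-1$ in the differential variables. That proof rests on the
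theory of tilting modules for $\mathrm{SL}_2$. We give a short,
self-contained proof inside the polynomial ring. By induction on the number
of indices, a multilinear apolar relation is alternating modulo the proposed
generators. Antisymmetrizing it over at most $p-1$ indices then expresses it
in terms of those generators. The same identities yield the Hilbert series.
\end{abstract}

\section{Introduction and main results}

Fix $N\geq1$ and a field $K$ of characteristic different from two. Consider
the polynomial rings
\[
 R=K[x_{ij}:1\leq i\leq j\leq N],\qquad S=K[d_{ij}:1\leq i\leq j\leq N],
\]
with their standard gradings and the conventions $x_{ji}=x_{ij}$,
$d_{ji}=d_{ij}$. We write $f\circ g$ for the action of $S$ on $R$ in which
$d_{ij}$ is $\partial/\partial x_{ij}$. For the symmetric matrix
$X=(x_{ij})$, put
\[
 D_N=\det X,\qquad \Ann(D_N)=\{f\in S:f\circ D_N=0\},\qquad
 A_N=S/\Ann(D_N).
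\]

Shafiei \cite{Shafiei} showed that in characteristic zero $\Ann(D_N)$ is the
ideal $Q_N$ with generators
\begin{equation}\label{eq:quadrics}
\begin{gathered}
 d_{ii}^2,\qquad d_{ii}d_{ij},\qquad d_{ij}^2+2d_{ii}d_{jj},\\
 d_{ij}d_{ik}+d_{ii}d_{jk},\qquad
 d_{ij}d_{kl}+d_{ik}d_{jl}+d_{il}d_{jk},
\end{gathered}
\end{equation}
where different letters denote different indices. Xie \cite{Xie} found the
further generators needed in characteristic $p>2$. With $m=p-1$, they are
\[
 F_U=\det\bigl(d_{i_a,i_{m+b}}\bigr)_{1\leq a,b\leq m},
 \qquad U=\{i_1<\dots<i_{2m}\}\subseteq[N].
\]
Our purpose is an elementary proof of the main theorem of that paper.

\begin{theorem}[Apolar ideal; {\cite[Theorem~1.1]{Xie}}]\label{thm:ideal}
If $\operatorname{char}K=p>2$, then
\[
 \Ann(D_N)=Q_N+(F_U:U\subseteq[N],\ |U|=2p-2).
\]
The $\binom{N}{2p-2}$ classes of the $F_U$ are a minimal generating set of
the $S$-module $\Ann(D_N)/Q_N$ and a basis of its component of degree $p-1$.
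For $p=3$, quadrics generate $\Ann(D_N)$. For $p\geq5$, every minimal
generator has degree $2$ or $p-1$, and quadrics suffice exactly when
$N<2p-2$. If $\operatorname{char}K=0$, then $\Ann(D_N)=Q_N$.
\end{theorem}

The method also recovers the Hilbert series. Let $b_s(p)$ count the walks
from $0$ to $0$ with $2s$ steps $\pm1$ that stay in $\{0,\dots,p-2\}$.
Removing the upper bound defines $b_s(0)$, the $s$th Catalan number.

\begin{theorem}[Hilbert series; see {\cite[Theorem~1.2]{Xie}}]
\label{thm:hilbert}
If the characteristic $p$ of $K$ is odd or zero, then
\[
 H_{A_N}(t)=\sum_{s=0}^{\lfloor N/2\rfloor}
 \binom{N}{2s}b_s(p)\,t^s(1+t)^{N-2s}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:ideal} in \cite{Xie} embeds $S/Q_N$ in an
exterior algebra by means of a noncrossing basis, and identifies its
multigraded pieces with $\mathrm{SL}_2$-invariants by the first fundamental
theorem. The classification of negligible morphisms between tilting modules
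then shows that every remaining relation factors through a symmetrizer on
$p-1$ letters. We keep the reduction to perfect matchings and the use of a
sum over $\Sg_{p-1}$, but need no exterior model, straightening, invariant
theory or tilting modules. They are replaced by one observation. If $f$ is a
multilinear relation, then $f+(i\,j)f$ is, modulo $Q_N$, the product of
$d_{ij}$ and a relation on fewer indices. By induction $f$ is therefore
alternating modulo the proposed ideal, and so may be replaced by its
antisymmetrization over fewer than $p$ indices. The antisymmetrization of a
matching is visibly zero or a multiple of a determinant.

The identities used here have familiar diagrammatic forms. The contraction
of Section~\ref{sec:contraction} is the Temperley--Lieb cap with loop value
$-2$, and \eqref{eq:swap} is Penrose's binor identity \cite{Penrose}. The
normalized antisymmetrizer plays the role of the Jones--Wenzl projector
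\cite{Wenzl}, which fixes every vector killed by all caps;
Lemma~\ref{lem:trace} is its partial trace formula. Goodman and Wenzl
\cite[Proposition~2.1]{GW} proved, from the structure of the
Temperley--Lieb algebras at a complex root of unity, that such a projector
generates the negligible morphisms. Proposition~\ref{prop:main} is an
analogue of their result. The vanishing of $F_U\circ D_N$ can also be read
off from the symmetric Cayley identity; see \cite{CSS}. None of these results
is assumed below. The Lefschetz properties studied in \cite{Xie} are not
treated here.

\section{The quadrics and the reduction to matchings}
\label{sec:matchings}

The symbol $\equiv$ denotes congruence modulo $Q_N$. Write $u_i=d_{ii}$ and
$u_T=\prod_{i\in T}u_i$. Let $D_E$ be the principal minor of $X$ on
$E\subseteq[N]$, with $D_\varnothing=1$. Then
$u_T\circ D_E=D_{E\setminus T}$ for $T\subseteq E$.

\begin{lemma}\label{lem:minors}
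The ideal $Q_N$ annihilates every minor $\Delta$ of $X$.
\end{lemma}

\begin{proof}
Let $v$ be a column of $N$ indeterminates. Since $vv^{\mathsf T}$ has rank
one, $\Delta(X+tvv^{\mathsf T})$ has degree at most one in $t$.
Differentiating twice at $t=0$ gives
\[
 \Bigl(\sum_{i\leq j}v_iv_jd_{ij}\Bigr)^2\circ\Delta=0.
\]
In this square, the coefficients of $v_i^4$, $v_i^3v_j$, $v_i^2v_j^2$,
$v_i^2v_jv_k$ and $v_iv_jv_kv_l$ are the five quadrics \eqref{eq:quadrics},
each multiplied by $1$ or $2$.
\end{proof}

Give $x_{ij}$ and $d_{ij}$ the multidegree $e_i+e_j\in\mathbb Z^N$. The
ideal $Q_N$ is multigraded, and so is $\Ann(D_N)$, because $D_N$ has
multidegree $(2,\dots,2)$. Let $P(E)$ be the component of $S$ of multidegree
$\one_E=\sum_{i\in E}e_i$. It has as a basis the monomials
$d_M=\prod_{\{i,j\}\in M}d_{ij}$, where $M$ is a perfect matching of $E$.
In particular $P(\varnothing)=K$, and $P(E)=0$ when $|E|$ is odd. The
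\emph{multilinear relations} on $E$ are the elements of
\[
 Z(E)=\{f\in P(E):f\circ D_E=0\}.
\]
The next two lemmas reduce the problem to these spaces. They adapt the
elementary parts of \cite[Proposition~2.1 and Lemma~3.1]{Xie}.

\begin{lemma}\label{lem:reduce}
Let $h\in S$ be multihomogeneous. If its multidegree has an entry greater
than two, then $h\equiv0$. If its multidegree is $\one_E+2\one_T$ with
$E\cap T=\varnothing$, then $h\equiv u_Tf$ for some $f\in P(E)$.
\end{lemma}

\begin{proof}
We may take $h$ to be a monomial. Whenever two off-diagonal factors share an
index, apply $d_{ij}^2\equiv-2u_iu_j$ or $d_{ij}d_{ik}\equiv-u_id_{jk}$.
This preserves the multidegree and lowers the number of off-diagonal
factors, so the process stops. If a diagonal factor now shares its index
with another factor, the result lies in $Q_N$. Otherwise it is a scalar
times $u_Td_M$, with $M$ a perfect matching of a set $E$ disjoint from $T$,
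and its multidegree is $\one_E+2\one_T$.
\end{proof}

\begin{lemma}\label{lem:local}
For $f\in P(E)$ and $T\subseteq[N]\setminus E$, the following are
equivalent:
\[
 \text{\rm(a) } u_Tf\in\Ann(D_N);\qquad
 \text{\rm(b) } f\in Z(E);\qquad
 \text{\rm(c) } gf\circ D_E=0\text{ for all }g\in P(E).
\]
\end{lemma}

\begin{proof}
Multiplying by $u_{[N]\setminus(E\cup T)}$ shows that (a) implies (b), and
(b) clearly implies (c). Suppose that (a) fails. Then $f\circ D_N$ is a
nonzero form of multidegree $\one_E+2\one_{[N]\setminus E}$. Choose a
monomial $x^\beta$ occurring in it. Its exponents are at most two, so
$d^\beta f\circ D_N$ is a nonzero constant. By Lemma~\ref{lem:reduce},
$d^\beta\equiv u_{[N]\setminus E}\,g$ with $g\in P(E)$. Hence
$gf\circ D_E=d^\beta f\circ D_N\neq0$, and (c) fails.
\end{proof}

\section{Contraction and antisymmetrization}
\label{sec:contraction}

The symmetric group $\Sg_E$ acts on $R$ and $S$ by permuting indices. It
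fixes $D_E$ and therefore preserves $Z(E)$. For distinct $i,j\in E$, define
the linear \emph{contraction} $c_{ij}:P(E)\to P(E\setminus\{i,j\})$ on
matching monomials by
\[
 c_{ij}(d_{ij}h)=-2h,\qquad c_{ij}(d_{ia}d_{jb}h)=d_{ab}h,
\]
according as $i$ and $j$ are matched to each other or to further indices
$a$ and $b$. The definition is symmetric in $i,j$, and it gives
\begin{equation}\label{eq:even}
 c_{ij}\bigl((i\,j)f\bigr)=c_{ij}f.
\end{equation}

\begin{lemma}[Contraction]\label{lem:contract}
For $f\in P(E)$,
\begin{align}
 d_{ij}f&\equiv u_iu_j\,c_{ij}f,\label{eq:multiply}\\
 f+(i\,j)f&\equiv-d_{ij}\,c_{ij}f.\label{eq:swap}
\end{align}
Moreover, $c_{ij}$ maps $Z(E)$ into $Z(E\setminus\{i,j\})$.
\end{lemma}

\begin{proof}
For $f=d_{ij}h$, the first congruence follows from
$d_{ij}^2\equiv-2u_iu_j$, and both sides of the second equal $2f$. For
$f=d_{ia}d_{jb}h$, they follow from
\[
 d_{ij}d_{ia}d_{jb}\equiv-u_id_{ja}d_{jb}\equiv u_iu_jd_{ab},
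 \qquad d_{ia}d_{jb}+d_{ja}d_{ib}\equiv-d_{ij}d_{ab}.
\]
Applying \eqref{eq:multiply} to $D_E$ gives
$(c_{ij}f)\circ D_{E\setminus\{i,j\}}=d_{ij}f\circ D_E$, which proves the
last assertion.
\end{proof}

For $L\subseteq E$, put $\Alt_L=\sum_{\sigma\in\Sg_L}\sgn(\sigma)\sigma$.

\begin{lemma}[Antisymmetrization]\label{lem:alt}
Let $M$ be a perfect matching of $E$ and let
$L=\{l_1,\dots,l_r\}\subseteq E$. If an edge of $M$ lies inside $L$, then
$\Alt_Ld_M=0$. Otherwise $d_M=d_{l_1k_1}\cdots d_{l_rk_r}h$ with distinct
$k_1,\dots,k_r\notin L$, and
\[
 \Alt_Ld_M=\det(d_{l_ak_b})_{1\leq a,b\leq r}\cdot h.
\]
\end{lemma}

\begin{proof}
If $\{i,j\}\subseteq L$ is an edge, the terms indexed by $\sigma$ and
$\sigma\cdot(i\,j)$ cancel. In the other case $\Sg_L$ fixes $h$ and the
indices $k_b$, and the sum is the Leibniz expansion of the determinant.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $L\subseteq E$, $i\in L$, $j\in E\setminus L$ and
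$g\in P(E\setminus\{i,j\})$. Then
\[
 c_{ij}\Alt_L(d_{ij}g)=-(|L|+1)\Alt_{L\setminus\{i\}}g.
\]
\end{lemma}

\begin{proof}
Put $g'=\Alt_{L\setminus\{i\}}g$. Splitting $\Sg_L$ into cosets of
$\Sg_{L\setminus\{i\}}$ gives
\[
 \Alt_L(d_{ij}g)=d_{ij}g'-\sum_{a\in L\setminus\{i\}}(i\,a)(d_{ij}g').
\]
The first term contracts to $-2g'$. For fixed $a$, write a monomial of $g'$
as $d_{ab}h$. Then $(i\,a)(d_{ij}d_{ab}h)=d_{ib}d_{ja}h$ contracts to
$d_{ab}h$. Thus each of the $|L|-1$ summands contracts to $g'$.
\end{proof}

\section{Generators of the apolar ideal}
\label{sec:generators}

\begin{proposition}\label{prop:F}
In characteristic $p>2$, each $F_U$ lies in $Z(U)$ and in $\Ann(D_N)$, but
not in $Q_N$.
\end{proposition}

\begin{proof}
We claim that $c_{ij}F_U=0$ for all distinct $i,j\in U$. Let $L$ be the set
of row indices of $F_U$. If $i,j$ both index rows or both index columns,
then $(i\,j)F_U=-F_U$, and \eqref{eq:even} gives the claim. If $i\in L$ and
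$j\notin L$, choose a matching $M$ of rows with columns that contains
$\{i,j\}$. Then $F_U=\pm\Alt_Ld_M$, and the claim follows from
Lemma~\ref{lem:trace} because $|L|+1=p$. By \eqref{eq:multiply}, all the
products $d_{ij}F_U$ with distinct $i,j\in U$ lie in $Q_N$. So $F_U$
satisfies condition (c) of Lemma~\ref{lem:local}, and both memberships
follow.

Let $\Delta$ be the minor of $X$ with the same rows and columns as $F_U$.
It is a signed sum of $m!$ distinct squarefree monomials, so
$F_U\circ\Delta=m!\neq0$. Lemma~\ref{lem:minors} gives $F_U\notin Q_N$.
\end{proof}

Let $J$ be the ideal generated by $Q_N$ and all the $F_U$; in characteristic
zero, let $J=Q_N$. We now know that $J\subseteq\Ann(D_N)$. The opposite
inclusion comes from the following induction.

\begin{proposition}[Multilinear relations]\label{prop:main}
For every $E\subseteq[N]$, we have $Z(E)\subseteq J$.
\end{proposition}

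\begin{proof}
We may assume $|E|=2s$, and we induct on $s$, starting from
$Z(\varnothing)=0$. Let $s\geq1$. For every $f\in Z(E)$ and distinct
$i,j\in E$, Lemma~\ref{lem:contract} and the induction hypothesis give
$c_{ij}f\in J$. Hence $f+(i\,j)f\in J$ by \eqref{eq:swap}. Since $Z(E)$ is
stable under $\Sg_E$ and transpositions generate this group,
\begin{equation}\label{eq:sign}
 \sigma f-\sgn(\sigma)f\in J\qquad(f\in Z(E),\ \sigma\in\Sg_E).
\end{equation}
Fix $f\in Z(E)$. By \eqref{eq:sign}, $\Alt_Lf-|L|!\,f\in J$ for every
$L\subseteq E$. It thus suffices to find $L$ with $|L|!\neq0$ in $K$ and
$\Alt_Lf\in J$.

If the characteristic is zero or $s<m$, take $|L|=s+1$. A perfect matching
of $E$ has only $s$ edges, so one of them lies inside $L$. Therefore
$\Alt_Lf=0$ by Lemma~\ref{lem:alt}.

If $s\geq m$, take $|L|=m$. By Lemma~\ref{lem:alt}, $\Alt_Lf$ is a sum of
multiples of determinants $\sigma F_U$, where $U\subseteq E$, $|U|=2m$ and
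$\sigma\in\Sg_U$. As $F_U\in Z(U)$, each $\sigma F_U$ lies in $J$: by the
induction hypothesis if $U\neq E$, and by \eqref{eq:sign} applied to $F_E$
if $U=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
Let $h\in\Ann(D_N)$ be multihomogeneous. By Lemma~\ref{lem:reduce}, either
$h\in Q_N$ or $h\equiv u_Tf$ with $f\in P(E)$ and $E\cap T=\varnothing$. In
the second case $f\in Z(E)$ by Lemma~\ref{lem:local}, so $h\in J$ by
Proposition~\ref{prop:main}. Thus $\Ann(D_N)=J$, in odd characteristic and
in characteristic zero.

In characteristic $p$, the module $J/Q_N$ is generated by the classes of the
$F_U$, all of degree $p-1$. They are nonzero by Proposition~\ref{prop:F} and
have distinct multidegrees $\one_U$. They are therefore a basis in degree
$p-1$ and a minimal generating set. The ideal $J$ is generated in degrees
$2$ and $p-1$, which coincide for $p=3$. For $p\geq5$, the quadrics in $J$
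generate exactly $Q_N$, and $J=Q_N$ if and only if $[N]$ has no subset of
size $2p-2$.
\end{proof}

\begin{example}[Characteristic three]
For $p=3$ and $U=\{1,2,3,4\}$, we have $F_U=d_{13}d_{24}-d_{14}d_{23}$ and
\[
 F_U+(2\,3)F_U=d_{12}d_{34}+d_{13}d_{24}-2d_{14}d_{23}.
\]
Since $-2=1$ in $K$, this is the last quadric in \eqref{eq:quadrics}. So
even the exchange of a row index with a column index negates $F_U$ modulo
$Q_N$.
\end{example}

\section{The Hilbert series}
\label{sec:hilbert}

Put $V(E)=P(E)/Z(E)$, a space that does not depend on $N$. By
Lemmas~\ref{lem:reduce} and~\ref{lem:local}, multiplication by $u_T$ gives
\begin{equation}\label{eq:pieces}
 V(E)\simeq(A_N)_{\one_E+2\one_T}\qquad(E\cap T=\varnothing),
\end{equation}
and $A_N$ vanishes in all other multidegrees. We compute $\dim V(E)$ by a
recursion that takes the place of the Clebsch--Gordan rule in
\cite[Proposition~3.2]{Xie}.

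\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Suppose $p>2$. For $L\subseteq E$ with $|L|\leq p-1$, let $V(E,L)$ be the
subspace of $V(E)$ on which $\Sg_L$ acts by the sign. It equals
$\Alt_LV(E)$, since $|L|!$ is invertible. Its dimension depends only on
$n=|E\setminus L|$ and $r=|L|$; call it $w(n,r)$. The definitions give
$w(0,0)=1$ and $w(n,0)=w(n-1,1)$ for $n\geq1$. Lemma~\ref{lem:alt} gives
$w(0,r)=0$ for $r\geq1$. It also gives $w(n,p-1)=0$, because every
determinant $\sigma F_U$ annihilates $D_N$.

Now let $n\geq1$ and $1\leq r\leq p-2$, and choose $i\in L$ and
$j\in E\setminus L$. The map $c_{ij}$ commutes with
$\Sg_{L\setminus\{i\}}$, so by Lemma~\ref{lem:contract} it induces a map
\[
 c_{ij}:V(E,L)\longrightarrow V(E\setminus\{i,j\},L\setminus\{i\}).
\]
This map is onto by Lemma~\ref{lem:trace}, as $r+1\neq0$ in $K$. Regard both
spaces as subspaces of $A_N$ by \eqref{eq:pieces}. If $c_{ij}f=0$, then
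$(i\,j)f=-f$ by \eqref{eq:swap}, and the converse holds by \eqref{eq:even}.
Since $\Sg_L$ and $(i\,j)$ generate $\Sg_{L\cup\{j\}}$, the kernel is
$V(E,L\cup\{j\})$. Therefore
\[
 w(n,r)=w(n-1,r+1)+w(n-1,r-1).
\]
With the boundary values above, this shows that $w(n,r)$ counts the walks
from $0$ to $r$ with $n$ steps $\pm1$ in $\{0,\dots,p-2\}$. In
characteristic zero the same argument applies with no upper bound on $r$.
In both cases $\dim V(E)=w(2s,0)=b_s(p)$ for $|E|=2s$.

The component \eqref{eq:pieces} has degree $s+|T|$. Summing over $T$, each
of the $\binom N{2s}$ sets $E$ of size $2s$ contributes
$b_s(p)t^s(1+t)^{N-2s}$ to the Hilbert series.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CSS}
S.~Caracciolo, A.~D. Sokal and A.~Sportiello,
\emph{Algebraic/combinatorial proofs of Cayley-type identities for
derivatives of determinants and pfaffians},
Adv. in Appl. Math. \textbf{50} (2013), 474--594.

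\bibitem{GW}
F.~M. Goodman and H.~Wenzl,
\emph{Ideals in the Temperley--Lieb category},
arXiv:math/0206301.

\bibitem{Penrose}
R.~Penrose,
\emph{Applications of negative dimensional tensors},
in Combinatorial Mathematics and its Applications, Academic Press, 1971,
221--244.

\bibitem{Shafiei}
S.~Shafiei,
\emph{Apolarity for determinants and permanents of generic symmetric
matrices}, arXiv:1303.1860.

\bibitem{Wenzl}
H.~Wenzl,
\emph{On sequences of projections},
C. R. Math. Rep. Acad. Sci. Canada \textbf{9} (1987), 5--9.

\bibitem{Xie}
Y.~Xie,
\emph{Symmetric-determinant apolarity in odd characteristic},
arXiv:2609.38212.

\end{thebibliography}

\end{document}
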